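\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\title{Non-computability of entanglement-assisted one-way communication and Boolean functions that require uncomputably much entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no computable function of the input length bounds the entanglement needed to compute Boolean functions with nearly optimal one-way communication. For each $k\ge 29$ and each computable $g$, there is a partial Boolean function on $n$-bit inputs which can be computed with bounded error using $k$ classical bits and a finite dimensional maximally entangled state, but which requires more than $2^{k-24}$ qubits if the shared state has dimension at most $g(n)$. This gap is optimal up to a constant factor, and the same ratio occurs at costs of order $n^{1-\varepsilon}$. Hence Newman's theorem has no analogue for entanglement in the one-way model, even if one allows polynomially, or computably, many EPR pairs. We derive this from the non-computability of entanglement-assisted one-way communication complexity, which we prove by converting a gap for second-order moments of projections into a gap for high moments of the receiver's observables.
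\end{abstract}

\section{Introduction}

\noindent R.~Cleve and H.~Buhrman introduced in \cite{CB} the model of communication complexity in which the two players, Alice and Bob, share an entangled state before they receive their inputs. The state is free of charge and may have any finite dimension. For shared randomness such generosity is harmless: Newman, \cite{New}, proved that $O(\log n)$ shared random bits suffice for inputs of length $n$, at the price of a small increase in the error. It is a long-standing question how much \emph{entanglement} may be needed to compute a Boolean function with essentially optimal communication, see, e.g., \cite[Section 6]{Gav09}, \cite{CH} and \cite{AG}.

It was shown in \cite{JRS} that the entanglement cannot in general be reduced by changing only the shared state, and trade-offs between entanglement and communication were found in \cite{Gav08} and \cite{AG}. The closest earlier result is due to Anselm, Kundu, Lalonde and Nayak, \cite{AKLN}. They found total Boolean functions which have one-way protocols with $O(\log n)$ bits and $\Theta(n)$ EPR pairs, and for which $\Omega(n^{1/3})$ EPR pairs are necessary at that cost. This excludes a logarithmic bound, but leaves open whether linearly, polynomially or exponentially many EPR pairs always suffice. In this paper we settle the question for partial Boolean functions and one-way protocols: \emph{no computable number of EPR pairs suffices}, even if the communication may grow by any constant factor and by an additive term $n^{1-\varepsilon}$, see Theorem~\ref{thm:main}. We also show that the entanglement-assisted one-way complexity of a function cannot be computed, even approximately (Theorem~\ref{thm:reduction}), and that an ancilla of type II$_1$ can save exponentially over all finite dimensional states (Corollary~\ref{cor:II1}).

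Our strategy has a parallel in the work of Musat and R\o rdam, \cite{MR}, on factorizable channels that require infinite dimensional ancilla. They start from linear relations among projections which have no finite dimensional solution, certify these relations by second-order moments, and carry the obstruction, by way of the associated symmetries, into an operational problem. As we must tolerate a constant error, we take our relations from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen, \cite{JNVWY}. That theorem already shows that non-local games can require uncomputably much entanglement. Two difficulties separate games from our problem. A function has only one correct answer, whereas the hardness of a game rests on having several. Moreover, the obstruction has to survive when the players communicate exponentially more than the intended protocol does.

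In Section 2 we show that two quantum query algorithms, which see a common random oracle through the constraints of a repeated projection game of small value, are almost uncorrelated. The proof combines a two-sided form of the hybrid argument of Bennett, Bernstein, Brassard and Vazirani, \cite{BBBV}, with the polynomial method as used by Koiran, Nesme and Portier, \cite{KNP}, and by Zhandry, \cite{Zha12}. The passage to coordinates on which a random linear map vanishes resembles the treatment of advice by Khot, Minzer and Safra, \cite{KMS}.

In Section 3 we associate a Boolean function to each projection game. It is modelled on H\aa stad's noisy long code test, \cite{Has}, with the Hadamard predicate of Samorodnitsky and Trevisan, \cite{ST}, and the direct sum of Chan, \cite{Chan}. The three-query test was analysed for entangled provers by Taller and Vidick, \cite{TV}. Here we need to control long products of non-commuting observables. We do so by recognizing their averages as query algorithms, in the spirit of Zhandry's compressed oracles, \cite{Zha19}. In Section 4 we turn the resulting moment estimate into a lower bound on communication, using a trick of Connes, \cite{Con}, to pass from states to traces.

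Our functions are partial, and our lower bounds concern one-way protocols. The corresponding questions for total functions and for unrestricted interaction are not settled here, cf.\ Remark~\ref{rem:open}.

\section{Second-order moments of projections and query algorithms}

\noindent A \emph{projection game} $G$ consists of a rational probability distribution on a finite set of pairs of questions $(w,u)$, each of positive probability, finite non-empty answer sets $A_w$ and $B$, and maps $\pi_{wu}\colon A_w\to B$. Two players receive $w$, respectively, $u$, and they win if their answers satisfy $\pi_{wu}(a)=b$. Upon adding answers that never win, we assume that $B=\F_2^\ell$, for some $\ell\ge1$. Let $\val^*(G)$ be the supremum of the winning probabilities of finite dimensional entangled strategies. Let $G^t$ be the projection game consisting of $t$ independent copies of $G$, all of which must be won.

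A \emph{perfect strategy} for $G$ in a von Neumann algebra $M$ with a normal faithful tracial state $\tau$ consists of projection-valued measures $\{P^w_a\}_{a\in A_w}$ and $\{Q^u_b\}_{b\in B}$ in $M$ such that $\tau(P^w_aQ^u_b)=0$, whenever $b\ne\pi_{wu}(a)$. As in \cite{MR}, the second-order moments force linear relations. Indeed, the products in question vanish, whence
\begin{equation}\label{eq:linear}
Q^u_b=\sum_{\pi_{wu}(a)=b}P^w_a .
\end{equation}

On $M_d(\C)$ we let $\tau=d^{-1}\Tr$, and we put $\|X\|_2=(d^{-1}\Tr X^*X)^{1/2}$, also when $X$ acts between other finite dimensional Hilbert spaces. A \emph{sub-measurement} is a family of positive matrices with sum at most $1$. Since $\tau(PQ)$ is the expectation of $P\otimes Q^{\mathsf T}$ in a maximally entangled state, all sub-measurements $\{P^w_a\}_a$ and $\{Q^u_b\}_b$ in $M_d(\C)$ satisfy
\begin{equation}\label{eq:val}
\E_{(w,u)}\sum_{a\in A_w}\tau\big(P^w_a\,Q^u_{\pi_{wu}(a)}\big)\le\val^*(G).
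\end{equation}

\begin{theorem}[Ji, Natarajan, Vidick, Wright and Yuen, \cite{JNVWY}; Dinur, Steurer and Vidick, \cite{DSV}]\label{thm:MIP}
There exist a rational number $0<\lambda<1$ and an algorithm which associates to each Turing machine $\mm$ a projection game $G_\mm$ such that:
\begin{enumerate}
\item If $\mm$ halts, then $G_\mm$ has a perfect strategy in a matrix algebra.
\item If $\mm$ does not halt, then $\val^*(G_\mm^t)\le\lambda^t$, for all $t\ge1$.
\end{enumerate}
\end{theorem}

\noindent Let us explain how this formulation is obtained. The games of \cite[Section 12]{JNVWY} have value at most $1/2$ if $\mm$ does not halt. If $\mm$ halts, they have a perfect finite dimensional synchronous strategy in which the measurements for questions that are asked together commute. One obtains a projection game by asking the first player for an accepted pair of answers to both questions, and the second player for the answer to one of them, chosen at random. This preserves perfect strategies of the above kind, and in the non-halting case the value stays below an absolute constant less than $1$, see \cite{DSV} and \cite[Section 2.5]{TV}. (If some pair of questions has no accepted answers, then $\mm$ does not halt, and one outputs a fixed projection game of value $1/2$.) Finally, by \cite[Theorem 1]{DSV}, there are absolute constants $C,c>0$ such that $\val^*(G^t)\le(1-C(1-\val^*(G))^c)^{t/2}$, for all projection games $G$.

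We fix $\lambda$, and we call a projection game \emph{sound} if it satisfies the inequalities in (ii).

Let $A$ be a finite set. A map $\Phi\colon\F_2^A\to M_d(\C)$ will be called a \emph{$T$-query contraction} if it is given with a factorization
$$\Phi(v)=C_0\,O_1(v)\,C_1\cdots O_T(v)\,C_T,\qquad O_l(v)=1-2\sum_{v(a)=1}E_{l,a},$$
where $C_0,\dots,C_T$ are contractions between finite dimensional Hilbert spaces and, for each $l$, the $E_{l,a}$, $a\in A$, are pairwise orthogonal projections. Taking $E_{l,a}=0$, we can always increase $T$. Set
$$X_{l,a}(v)=E_{l,a}\big(C_0O_1(v)\cdots O_{l-1}(v)C_{l-1}\big)^*,\qquad Y_{l,a}(v)=E_{l,a}\,C_lO_{l+1}(v)\cdots O_T(v)C_T.$$
For each $l$ and $v$, the families $\{X_{l,a}(v)^*X_{l,a}(v)\}_a$ and $\{Y_{l,a}(v)^*Y_{l,a}(v)\}_a$ are sub-measurements in $M_d(\C)$. We list them as $\{m^i_a(v)\}_a$, $1\le i\le2T$, and call them the \emph{query measurements} of $\Phi$. If $\pi\colon A\to B$ is any map, then $h\mapsto\Phi(h\circ\pi)$ is a $T$-query contraction on $\F_2^B$, with projections $\sum_{\pi(a)=b}E_{l,a}$ and with query measurements
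\begin{equation}\label{eq:pull}
\sum_{\pi(a)=b}m^i_a(h\circ\pi),\qquad b\in B.
\end{equation}

For $0\le s\le1$, let $\E_s$ denote the expectation over pairs $(h,h')$, where $h\in\F_2^B$ is uniform, and where $h'$ is obtained by independently keeping each coordinate of $h$ with probability $s$ and resampling it otherwise.

\begin{proposition}\label{prop:cov}
Let $\Phi$ and $\Phi'$ be $T$-query contractions on $\F_2^B$ with query measurements $m^i$, respectively, $m'^{\,i}$. Then
$$\Big|\E_h\,\tau\big(\Phi'(h)^*\Phi(h)\big)-\tau\big((\E\Phi')^*\,\E\Phi\big)\Big|\le 2T^2\sum_{i,i'=1}^{2T}\int_0^1\E_s\sum_{b\in B}\tau\big(m^i_b(h)\,m'^{\,i'}_b(h')\big)\,ds.$$
\end{proposition}

\begin{proof}
Write $\Phi=\sum_{\alpha\subseteq B}\widehat\Phi(\alpha)\chi_\alpha$, where $\chi_\alpha(h)=(-1)^{\sum_{b\in\alpha}h(b)}$, and put $\partial_b\Phi=\sum_{\alpha\ni b}\widehat\Phi(\alpha)\chi_{\alpha\setminus\{b\}}$. Then
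\begin{equation}\label{eq:der}
\sum_b\E_s\,\tau\big(\partial_b\Phi'(h')^*\,\partial_b\Phi(h)\big)=\sum_{\alpha\ne\emptyset}|\alpha|s^{|\alpha|-1}\tau\big(\widehat{\Phi'}(\alpha)^*\widehat\Phi(\alpha)\big),
\end{equation}
and the integral of the right-hand side over $[0,1]$ is the difference that we must estimate.

We have $\partial_b\Phi(h)=\pm\frac12(\Phi(h+1_b)-\Phi(h))$ and $O_l(h+1_b)=O_l(h)\pm2E_{l,b}$. Expand the product $\Phi(h+1_b)$, and group the terms according to the first position $l$ and the last position $l'$ at which the summand $\pm2E_{\cdot,b}$ is chosen. This gives
$$\partial_b\Phi(h)=\sum_{l\le l'}X_{l,b}(h)^*\,Z_{l,l',b}(h)\,Y_{l',b}(h),$$
where $Z_{l,l,b}(h)=\pm1$, and $Z_{l,l',b}(h)=\pm2\,C_lO_{l+1}(h+1_b)\cdots O_{l'-1}(h+1_b)C_{l'-1}$, when $l<l'$. Expand $\partial_b\Phi'(h')$ in the same way. For a term $X^*ZY$ of the first sum and a term $X'^*Z'Y'$ of the second, we get
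\begin{align*}
\big|\tau\big((X'^*Z'Y')^*X^*ZY\big)\big|&=d^{-1}\big|\Tr\big(Z'^*(X'X^*)Z(YY'^*)\big)\big|\le4\,\|X'X^*\|_2\,\|YY'^*\|_2\\
&\le2\,\tau(X^*X\,X'^*X')+2\,\tau(Y^*Y\,Y'^*Y').
\end{align*}
When we sum over all pairs of terms, each pair of query measurements occurs at most $T^2$ times. Insert this in \eqref{eq:der} and integrate.
\end{proof}

\noindent We would like to use the query measurements as a strategy in \eqref{eq:val}. However, the oracle $h\circ\pi_{wu}$ carries information about the other player's question $u$. The next proposition lets us replace $h$ by an oracle that reveals much less.

\begin{proposition}\label{prop:hash}
Let $B$ be a finite vector space over $\F_2$, let $(\Sigma,\nu)$ be a finite probability space, and let $\omega\colon\Sigma^B\to[0,\infty)$ be a sum of complex functions each depending on at most $m$ coordinates. Then
$$\E\,\omega(h)\le4\sum_{r=0}^m\E\,\omega(\phi_r\circ\Lambda_r),$$
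where $h\colon B\to\Sigma$ and $\phi_r\colon\F_2^r\to\Sigma$ have independent values with law $\nu$, and $\Lambda_r\colon B\to\F_2^r$ is an independent uniformly random linear map.
\end{proposition}

\begin{proof}
Consider one summand of $\omega$, and let $V\subseteq B$ be the span of the coordinates on which it depends. Given $\Lambda_r$, the law of the restriction of $\phi_r\circ\Lambda_r$ to $V$ depends only on $V'=V\cap\ker\Lambda_r$, and not otherwise on $r$. If $V'=0$, it is the law of the restriction of $h$. With $z=2^{-r}$, a given subspace $V'$ occurs with probability
$$z^{\dim V'}\prod_{i=0}^{\dim V-\dim V'-1}(1-2^iz).$$
This polynomial has degree at most $m$, and its value at $z=0$ is $1$ if $V'=0$, and $0$ otherwise. Hence there is a polynomial $P$ of degree at most $m$ with $P(2^{-r})=\E\,\omega(\phi_r\circ\Lambda_r)$, for all $r\ge0$, and $P(0)=\E\,\omega(h)$. By Lagrange interpolation,
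$$P(0)=\sum_{r=0}^mP(2^{-r})\prod_{0\le j\le m,\ j\ne r}(1-2^{j-r})^{-1}.$$
Each product has absolute value at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$.
\end{proof}

\noindent The two propositions together give the main result of this section. In it, and from now on, $(w,u)$, $A_w$, $B$ and $\pi_{wu}$ refer to the repeated game $G^t$, so that $B=(\F_2^\ell)^t$.

\begin{theorem}\label{thm:var}
Let $G$ be a sound projection game, and let $t,T\ge1$. For each question $w$ of $G^t$, let $\Phi_w\colon\F_2^{A_w}\to M_d(\C)$ be a $T$-query contraction, and set $\overline\Phi_u(h)=\E_{w|u}\,\Phi_w(h\circ\pi_{wu})$, for $h\in\F_2^B$. Then
$$\E_u\,\E_h\,\big\|\overline\Phi_u(h)-\E\overline\Phi_u\big\|_2^2\le\delta(T,t):=160\,T^5\big(1-(1-\lambda)2^{-4T\ell}\big)^t.$$
\end{theorem}

\begin{proof}
Draw $u$, and then $w$ and $w'$ independently, conditioned on $u$. The left-hand side is the average of the difference in Proposition~\ref{prop:cov}, for the maps $h\mapsto\Phi_w(h\circ\pi_{wu})$ and $h\mapsto\Phi_{w'}(h\circ\pi_{w'u})$. Let $m^{w,i}$ denote the query measurements of $\Phi_w$. Fix $i,i'$ and $s$, and put, cf.\ \eqref{eq:pull},
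$$\omega_{u,w,w'}(h,h')=\sum_{\pi_{wu}(a)=\pi_{w'u}(a')}\tau\big(m^{w,i}_a(h\circ\pi_{wu})\,m^{w',i'}_{a'}(h'\circ\pi_{w'u})\big).$$
It suffices to show that $\E_{u,w,w'}\E_s\,\omega_{u,w,w'}\le\delta(T,t)/(8T^4)$.

Each term of $\omega_{u,w,w'}$ contains at most $4T$ factors of the form $O_l$, and each of these is a sum of functions of a single coordinate of $(h,h')\in(\F_2^2)^B$. So Proposition~\ref{prop:hash} applies with $\Sigma=\F_2^2$ and $m=4T$. As $4(4T+1)\le20T$, it is enough to prove that
\begin{equation}\label{eq:clean}
\E_\Lambda\,\E_{u,w,w'}\;\omega_{u,w,w'}(\phi\circ\Lambda,\phi'\circ\Lambda)\le\big(1-(1-\lambda)2^{-r\ell}\big)^t,
\end{equation}
for all $r\ge0$ and all $\phi,\phi'\colon\F_2^r\to\F_2$, where $\Lambda\colon B\to\F_2^r$ is a uniformly random linear map.

Fix $\Lambda$, and let $I$ be the set of those $1\le j\le t$ for which $\Lambda$ vanishes on the $j$th summand of $B=(\F_2^\ell)^t$. Fix also the coordinates $(u_j,w_j,w'_j)$, for $j\notin I$. The function $\phi\circ\Lambda\circ\pi_{wu}$ does not depend on $(u_j)_{j\in I}$. Therefore the sub-measurement $P_a=m^{w,i}_a(\phi\circ\Lambda\circ\pi_{wu})$ depends only on $(w_j)_{j\in I}$, while the sub-measurement
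$$Q_b=\E_{(w'_j)_{j\in I}\,|\,u}\sum_{\pi_{w'u}(a')=b}m^{w',i'}_{a'}(\phi'\circ\Lambda\circ\pi_{w'u})$$
depends only on $(u_j)_{j\in I}$. The conditional expectation of $\omega_{u,w,w'}(\phi\circ\Lambda,\phi'\circ\Lambda)$ equals $\E\sum_a\tau(P_aQ_{\pi_{wu}(a)})$. Discarding the coordinates of the answers outside $I$ can only increase this quantity, so it is at most $\lambda^{|I|}$, by \eqref{eq:val} applied to $G^{|I|}$. (This is trivial if $I$ is empty.) Each $j$ belongs to $I$ independently with probability $2^{-r\ell}$, and \eqref{eq:clean} follows.
\end{proof}

\section{The Boolean function associated with a projection game}

\noindent Fix an integer $k\ge29$ and a projection game $G$. Set
$$\cS=\F_2^k\setminus\{0\},\qquad K=|\cS|=2^k-1,\qquad p=2^{k-13},\qquad\eta=\frac1{6K}.$$
Choose, in this order, positive integers $\Delta$, $t$ and $J$ such that
\begin{equation}\label{eq:param}
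\frac{p^2}{\sqrt{\eta\Delta}}\le\frac{48^{-p}}4,\qquad\sqrt{\delta(2p\Delta,t)}\le\frac{48^{-p}}4,\qquad K\max_w|A_w|\,e^{-2\eta^2J}\le\frac1{24}.
\end{equation}
Such integers can be computed from $k$ and $G$. Put $\widetilde A_w=A_w\times\{1,\dots,J\}$, and denote the standard bilinear form on $\F_2^k$ by a dot.

An input $x$ for Alice consists of one \emph{block} $(w_S,u_S,h_S,F_S)$ for each $S\in\cS$. Here $(w_S,u_S)$ is a pair of questions of $G^t$, and $h_S\colon B\to\F_2$ and $F_S\colon\widetilde A_{w_S}\to\F_2^k$ are functions satisfying
\begin{equation}\label{eq:block}
S\cdot F_S(a,j)=h_S(\pi_{w_Su_S}(a)),\qquad(a,j)\in\widetilde A_{w_S}.
\end{equation}
Given $x$, an index $R\in\cS$, a bit $\theta\in\F_2$ and functions $\xi_S\colon\widetilde A_{w_S}\to\F_2$, for $S\ne R$, we form the following input for Bob:
\begin{equation}\label{eq:y}
y(x,R,\theta,\xi)=\Big(R,\ (u_R,\,h_R+\theta),\ \big(w_S,\,R\cdot F_S+\xi_S\big)_{S\ne R}\Big).
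\end{equation}
Call $\xi$ \emph{small} if, for all $S\ne R$ and $a\in A_{w_S}$, there are at most $2\eta J$ indices $j$ with $\xi_S(a,j)=1$. Define the partial Boolean function $f_G$ by
$$f_G\big(x,y(x,R,\theta,\xi)\big)=\theta,\qquad\text{whenever $\xi$ is small}.$$
It is well-defined, since $h_R$ and $h_R+\theta$ determine $\theta$, and its table can be computed from $k$ and $G$. Note that Bob can evaluate $f_G$ if Alice sends him the $K$ bits $h_S(0)$, $S\in\cS$.

A \emph{$c$-bit protocol with ancilla} $(M,\tau)$ consists of positive operator-valued measures $\{\mathsf A^x_z\}_{z\in\F_2^c}$ and $\{\mathsf B^{y,z}_\theta\}_{\theta\in\F_2}$ in $M$. Its output on $(x,y)$ is $\theta$ with probability $\sum_z\tau(\mathsf A^x_z\mathsf B^{y,z}_\theta)$. Thus Alice and Bob measure the trace vector in $L^2(M,\tau)$ from the left and from the right, and Alice sends her outcome $z$ to Bob. When $M$ is a matrix algebra, they share a maximally entangled state. A protocol of any kind \emph{computes} a partial function if its output is correct with probability at least $2/3$ at each point of the domain.

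\begin{proposition}\label{prop:protocol}
If $G$ has a perfect strategy in $M$, then $f_G$ is computed by a $k$-bit protocol with ancilla $M^{\otimes tK}\otimes M_J(\C)$.
\end{proposition}

\begin{proof}
The game $G^t$ has a perfect strategy $\{P^w_a\}$, $\{Q^u_b\}$ in $M^{\otimes t}$. Use one copy of it for each $S\in\cS$. Both players measure the diagonal of $M_J(\C)$, and obtain the same uniformly distributed index $j$. In the copy labelled $S$, Alice measures $\{P^{w_S}_a\}_a$, with outcome $a_S$. She sends
$$z=\sum_{S\in\cS}F_S(a_S,j)\in\F_2^k.$$
For $S\ne R$, Bob makes the same measurement, and also obtains $a_S$. In the copy labelled $R$ he measures $\{Q^{u_R}_b\}_b$, and obtains $b=\pi_{w_Ru_R}(a_R)$, by \eqref{eq:linear}. He outputs
$$R\cdot z+(h_R+\theta)(b)+\sum_{S\ne R}(R\cdot F_S+\xi_S)(a_S,j)=\theta+\sum_{S\ne R}\xi_S(a_S,j),$$
where we have used \eqref{eq:block}. As $j$ is independent of the outcomes $a_S$, and $\xi$ is small, the error probability is at most $2\eta K=1/3$.
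\end{proof}

\noindent We proceed to study arbitrary observables for Bob. Call a map $H\colon\F_2^A\to M_d(\C)$ \emph{smooth} if $H(v)=\E_\xi H'(v+\xi)$, where the values of $H'$ are contractions, and the coordinates of $\xi\in\F_2^A$ independently equal $1$ with probability $\eta$. The point of the next proposition is that the estimate holds at \emph{every} $v$, including the very atypical ones arising from \eqref{eq:block}.

\begin{proposition}\label{prop:query}
Let $A$ be a finite set, let $S\in\cS$, and let $R_1,\dots,R_m\in\cS\setminus\{S\}$, with repetitions allowed. Let $H_1,\dots,H_m\colon\F_2^A\to M_d(\C)$ be smooth, and set
$$\Psi(v)=\E\big[H_1(R_1\cdot F)\cdots H_m(R_m\cdot F)\ \big|\ S\cdot F=v\big],\qquad v\in\F_2^A,$$
where $F\colon A\to\F_2^k$ is uniformly random. Then there is a $2m\Delta$-query contraction $\Phi$ such that $\|\Psi(v)-\Phi(v)\|_2\le m^2/\sqrt{\eta\Delta}$, for all $v$.
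\end{proposition}

\begin{proof}
Let $V=\{z\in\F_2^k:S\cdot z=0\}$ and $\Gamma=V^A$, and choose $z_0$ with $S\cdot z_0=1$. Since $R_l\notin\{0,S\}$, the form $z\mapsto R_l\cdot z$ is non-zero on $V$, so there is $z_l\in V$ with $R_l\cdot z_l=R_l\cdot z_0$. Conditioned on $S\cdot F=v$, we have $F=\gamma+vz_0$, with $\gamma$ uniform in $\Gamma$, and then $R_l\cdot F=R_l\cdot(\gamma+vz_l)$.

Let $\iota\colon\C^d\to L^2(\Gamma)\otimes\C^d$ be the isometry onto the constant functions. Let $M_l$ be the operator of multiplication by $H_l(R_l\cdot\gamma)$, let $U_l(v)$ be translation by $vz_l\in\Gamma$, and put $N_l(v)=U_l(v)M_lU_l(v)$. Then
$$\Psi(v)=\iota^*N_1(v)\cdots N_m(v)\,\iota.$$
A character $\beta$ of $\Gamma$ is a family $(\beta_a)_{a\in A}$ of characters of $V$. Let $|\beta|$ be the number of non-trivial ones, let $\Pi$ be the projection onto the span of the subspaces $\beta\otimes\C^d$ with $|\beta|\le\Delta$, and set
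$$\Phi(v)=\iota^*\,\Pi N_1(v)\,\Pi N_2(v)\cdots\Pi N_m(v)\,\Pi\,\iota.$$
The operator $U_l(v)$ commutes with $\Pi$. It multiplies $\beta$ by $\prod_{a\in A(\beta)}(-1)^{v(a)}$, where $A(\beta)=\{a:\beta_a(z_l)=-1\}$. Order $A$, and for $1\le i\le\Delta$, let $E_{i,a}\le\Pi$ be the projection corresponding to those $\beta$ for which $a$ is the $i$th element of $A(\beta)$. On the range of $\Pi$ we then have $U_l(v)=\prod_{i=1}^\Delta\big(1-2\sum_{v(a)=1}E_{i,a}\big)$. Hence $\Phi$ is a $2m\Delta$-query contraction.

Fix $v$. All factors are contractions and $\Pi\iota=\iota$, so a telescoping sum gives
\begin{equation}\label{eq:tele}
\|\Psi(v)-\Phi(v)\|_2\le\sum_{l=1}^m\big\|(1-\Pi)N_l(v)\cdots N_m(v)\iota\big\|_2=\sum_{l=1}^m\Big(\sum_{|\beta|>\Delta}\|\widehat\varphi_l(\beta)\|_2^2\Big)^{1/2},
\end{equation}
where $\varphi_l(\gamma)=H_l(R_l\cdot(\gamma+vz_l))\cdots H_m(R_m\cdot(\gamma+vz_m))$. For $\varphi\colon\Gamma\to M_d(\C)$, define $\cI(\varphi)\ge0$ by
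$$\cI(\varphi)^2=\sum_\beta|\beta|\,\|\widehat\varphi(\beta)\|_2^2=\frac12\sum_{a\in A}\E\,\|\varphi(\gamma)-\varphi(\gamma^a)\|_2^2,$$
where $\gamma^a$ is obtained from $\gamma$ by resampling the coordinate $a$. The second expression shows that $\cI(\varphi\varphi')\le\cI(\varphi)+\cI(\varphi')$, when the values of $\varphi$ and $\varphi'$ are contractions. The characters $\gamma\mapsto\chi_\alpha(R_l\cdot\gamma)$, $\alpha\subseteq A$, are distinct, and have $|\alpha|$ non-trivial components. For a single factor $\varphi(\gamma)=H_l(R_l\cdot(\gamma+vz_l))$, smoothness and Parseval's identity therefore give
$$\cI(\varphi)^2=\sum_\alpha|\alpha|(1-2\eta)^{2|\alpha|}\|\widehat{H'_l}(\alpha)\|_2^2\le\sup_{r\ge0}re^{-4\eta r}\le1/\eta.$$
Thus $\cI(\varphi_l)\le m/\sqrt\eta$, and each term on the right-hand side of \eqref{eq:tele} is at most $m/\sqrt{\eta\Delta}$.
\end{proof}

\noindent From now on, $x$ is distributed as follows. The blocks are independent. In each of them, $(w_S,u_S)$ is drawn as in $G^t$, the function $h_S$ is uniform, and $F_S$ is uniform subject to \eqref{eq:block}. Further, $\theta$ is uniform, and the values of the functions $\xi_S$ independently equal $1$ with probability $\eta$. Given a self-adjoint contraction $\Omega_y\in M_d(\C)$ for each $y$ of the form \eqref{eq:y}, with $\xi$ small or not, set
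\begin{equation}\label{eq:H}
H_R(x)=\E_{\theta,\xi}\,(-1)^\theta\,\Omega_{y(x,R,\theta,\xi)},\qquad\overline H(x)=\frac1K\sum_{R\in\cS}H_R(x).
\end{equation}

\begin{theorem}\label{thm:moment}
If $G$ is sound, then $\E_x\,\tau\big(\overline H(x)^p\big)\le48^{-p}$, for all $d\ge1$ and all choices of the contractions $\Omega_y$.
\end{theorem}

\begin{proof}
The moment is the average of $\E_x\,\tau(H_{R_1}(x)\cdots H_{R_p}(x))$ over all words $(R_1,\dots,R_p)$ in $\cS^p$. A word in which no letter occurs exactly once has at most $p/2$ distinct letters. As $ep/(2K)<1/(2\cdot48^2)$, such words contribute at most
$$\binom K{p/2}\Big(\frac p{2K}\Big)^p\le\Big(\frac{ep}{2K}\Big)^{p/2}\le\frac{48^{-p}}2.$$

Suppose now that some letter $S$ occurs exactly once. By the trace property, we may assume that $R_p=S$. Fix all blocks other than the one labelled $S$, and denote the latter by $(w,u,h,F)$. By \eqref{eq:y}, the matrix $H_S(x)$ is a contraction $L_u(h)$ depending only on $u$ and $h$. Moreover, $\E_hL_u(h)=0$, because $h+\theta$ is independent of $\theta$. For $l<p$, the matrix $H_{R_l}(x)$ depends only on $w$ and $R_l\cdot F$, and it is a smooth function of the latter.

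Apply Proposition~\ref{prop:query} for each $w$, with $A=\widetilde A_w$ and $m=p-1$, and restrict the resulting query contraction to functions that factor through the projection $\widetilde A_w\to A_w$. By \eqref{eq:block} and \eqref{eq:param}, we obtain $2p\Delta$-query contractions $\Phi_w$ on $\F_2^{A_w}$, not depending on $u$, such that
$$\Big\|\E\big[H_{R_1}(x)\cdots H_{R_{p-1}}(x)\ \big|\ w,u,h\big]-\Phi_w(h\circ\pi_{wu})\Big\|_2\le\frac{48^{-p}}4,$$
for all $w,u,h$. Up to an error of $48^{-p}/4$, the expected trace of our word is therefore
$$\E_{u,h}\,\tau\big(\overline\Phi_u(h)L_u(h)\big)=\E_{u,h}\,\tau\big((\overline\Phi_u(h)-\E\overline\Phi_u)L_u(h)\big).$$
By the Cauchy--Schwarz inequality, Theorem~\ref{thm:var} and \eqref{eq:param}, this has absolute value at most $48^{-p}/4$. So these words also contribute at most $48^{-p}/2$.
\end{proof}

\section{Boolean functions that require uncomputably much entanglement}

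\noindent We are now ready for the results announced in the introduction. In a \emph{one-way protocol with $c$ qubits and dimension $q$}, the players share a state on $\C^q\otimes\C^q$. Alice applies to her half a quantum channel depending on $x$, with an output of $c$ qubits, which she sends to Bob. He then makes a two-outcome measurement, depending on $y$, on the message and his own half. Thus $r$ EPR pairs correspond to $q=2^r$. A $c$-bit protocol with a matrix algebra as ancilla is a special case.

We first bound from below the information that Bob must hold about $x$. Logarithms are natural in the proofs, and $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$.

\begin{proposition}\label{prop:info}
Let $G$ be sound. Let $\rho_x$ be density matrices and let $\Omega_y$ be self-adjoint contractions on a finite dimensional Hilbert space, such that $(-1)^{f_G(x,y)}\Tr(\rho_x\Omega_y)\ge1/3$ on the domain of $f_G$. Put $\sigma=\E_x\rho_x$ and $\chi=\E_xD(\rho_x\|\sigma)$. Then $\chi\ge2^{k-23}$.
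\end{proposition}

\begin{proof}
Compressing to the support of $\sigma$, we may assume that $\sigma$ is invertible. By Hoeffding's inequality and \eqref{eq:param}, $\xi$ is small with probability at least $23/24$. Hence
\begin{equation}\label{eq:bias}
\E_x\Tr\big(\rho_x\overline H(x)\big)\ge\frac{23}{24}\cdot\frac13-\frac1{24}>\frac14.
\end{equation}

We cut the spectrum of $\sigma$ into random windows. Set $L=512(\chi+1)$, choose $s$ uniformly in $[0,L)$, and let $W_j=[e^{s+jL},e^{s+(j+1)L})$, for $j\in\mathbb Z$. Let $\zeta\colon[0,\infty)\to\{\pm1\}$ be equal to an independent uniform sign on each $W_j$, with $\zeta(0)=1$. Then $\E(\zeta(\alpha)-\zeta(\beta))^2\le2|\log(\alpha/\beta)|/L$, for $\alpha,\beta>0$. Let $\rho$ be a density matrix, let $\alpha_i$ and $\beta_j$ be the eigenvalues of $\rho$ and $\sigma$, and let $c_{ij}$ be the squared modulus of the inner product of the corresponding vectors in orthonormal eigenbases. Since $\alpha\log(\beta/\alpha)\le\beta/e$, we get
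\begin{align*}
\E\,\Tr\big(\rho\,(\zeta(\rho)-\zeta(\sigma))^2\big)&=\sum_{i,j}c_{ij}\alpha_i\,\E(\zeta(\alpha_i)-\zeta(\beta_j))^2\\
&\le\frac2L\sum_{i,j}c_{ij}\alpha_i\Big|\log\frac{\alpha_i}{\beta_j}\Big|\le\frac2L\big(D(\rho\|\sigma)+1\big).
\end{align*}
As $\rho=\zeta(\rho)\rho\,\zeta(\rho)$, we also have $\Tr|\rho-\zeta(\sigma)\rho\,\zeta(\sigma)|\le2\big(\Tr\rho(\zeta(\rho)-\zeta(\sigma))^2\big)^{1/2}$. The average of $\zeta(\sigma)\rho\,\zeta(\sigma)$ over the signs is $\sum_j\Pi_j\rho\,\Pi_j$, where $\Pi_j=1_{W_j}(\sigma)$. By Jensen's inequality, we can therefore fix $s$ such that
$$\E_x\Tr\Big|\rho_x-\sum_j\Pi_j\rho_x\Pi_j\Big|\le2\sqrt{2(\chi+1)/L}=\frac18.$$
Put $\widetilde H(x)=\sum_j\Pi_j\overline H(x)\Pi_j$. Then $\E_x\Tr(\rho_x\widetilde H(x))\ge1/8$, by \eqref{eq:bias}.

On the range of $\Pi_j$, the operator $\widetilde H(x)$ is the average \eqref{eq:H} formed from the contractions $\Pi_j\Omega_y\Pi_j$. Since $p$ is even, Theorem~\ref{thm:moment} yields
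$$\E_x\Tr\big(\sigma\widetilde H(x)^p\big)\le\sum_je^{s+(j+1)L}\,48^{-p}\Tr\Pi_j\le e^L\,48^{-p}.$$
Let $\Theta_x$ be the spectral projection of $\widetilde H(x)$ for the interval $[1/16,1]$. Then $\widetilde H(x)\le\Theta_x+1/16$ and $\Theta_x\le16^p\widetilde H(x)^p$, so
$$\alpha:=\E_x\Tr(\rho_x\Theta_x)\ge1/16,\qquad\beta:=\E_x\Tr(\sigma\Theta_x)\le e^L3^{-p}\le e^{L-p}.$$
By monotonicity and joint convexity of relative entropy, $\chi\ge\alpha\log(1/\beta)-\log2$. Thus $16(\chi+1)\ge p-L$, that is, $528(\chi+1)\ge p$. As $p=2^{k-13}\ge2^{16}$, it follows that $\chi\ge p/1024$.
\end{proof}

\noindent For a partial Boolean function $f$ and $N\ge1$, define $f^N\big((x_1,\dots,x_N),(i,y)\big)=f(x_i,y)$, whenever the right-hand side is defined.

\begin{theorem}\label{thm:reduction}
Let $k\ge29$ and $N\ge1$, let $\mm$ be a Turing machine, and set $f=f_{G_\mm}$.
\begin{enumerate}
\item If $\mm$ halts, then $f^N$ is computed by a $kN$-bit protocol whose ancilla is a matrix algebra.
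\item If $\mm$ does not halt, then each one-way protocol computing $f^N$, of any finite dimension, uses more than $2^{k-24}N$ qubits.
\end{enumerate}
In particular, no algorithm can distinguish, from their tables, the partial Boolean functions of entanglement-assisted one-way complexity at most $k$ from those of complexity more than $2^{k-24}$.
\end{theorem}

\begin{proof}
(i). By Theorem~\ref{thm:MIP}~(i) and Proposition~\ref{prop:protocol}, there is a $k$-bit protocol for $f$ whose ancilla is a matrix algebra. Alice runs one copy of it for each of $x_1,\dots,x_N$, and Bob uses the $i$th copy.

(ii). Consider a protocol with $c$ qubits, and draw $x_1,\dots,x_N$ independently from the distribution of Section 3. Bob's half of the shared state is independent of these inputs. The quantum mutual information between $(x_1,\dots,x_N)$ and Bob's entire system, including the message, is therefore at most $2c\log2$. By independence and strong subadditivity, this mutual information dominates the sum of those for the individual $x_i$. Hence one of the latter is at most $2c\log2/N$. For that $i$, let $\rho_x$ be Bob's average state given $x_i=x$, and let $\Omega_y$ be the difference of his measurement operators for the outputs $0$ and $1$ on input $(i,y)$. The game $G_\mm$ is sound, so Proposition~\ref{prop:info} gives $2c\log2/N\ge2^{k-23}$. As $\log2<1$, the claim follows.

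The last statement follows from the case $N=1$ and the undecidability of the halting problem.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge29$ and $m\ge1$ be integers, and let $g\colon\mathbb N\to\mathbb N$ be computable. Then there exist arbitrarily large $n$ and partial Boolean functions on $\{0,1\}^n\times\{0,1\}^n$ such that $N=n^{1-1/m}$ is an integer and:
\begin{enumerate}
\item The function is computed by a one-way protocol with $kN$ classical bits and a finite dimensional maximally entangled state.
\item Each one-way protocol of dimension at most $g(n)$ computing it uses more than $2^{k-24}N$ qubits.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix any integer $n_1$. For a Turing machine $\mm$, encode the inputs of $f=f_{G_\mm}$ as strings of a computable length $n_0\ge n_1$, and put $N=n_0^{m-1}$ and $n=n_0^m$. The inputs of $f^N$ can then be encoded as strings of length $n$.

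Let $\mathcal E$ be the set of those $\mm$ for which $f^N$ is computed by a one-way protocol with at most $2^{k-24}N$ qubits and dimension at most $g(n)$. The shared state, the Choi matrices of Alice's channels and Bob's measurements range over a semialgebraic set, and correctness amounts to finitely many polynomial inequalities with rational coefficients. Hence $\mathcal E$ is decidable, by Tarski's theorem. By Theorem~\ref{thm:reduction}~(ii), all machines in $\mathcal E$ halt. Since the halting problem is undecidable, some halting machine lies outside $\mathcal E$. Its function $f^N$ satisfies (ii) by the definition of $\mathcal E$, and (i) by Theorem~\ref{thm:reduction}~(i).
\end{proof}

\noindent For $m=1$, the two costs are $k$ and $2^{k-24}$. Given $C,\varepsilon>0$, we may instead take $m\ge1/\varepsilon$ and $2^{k-24}\ge Ck+1$. We then see that a protocol of cost $c$ cannot in general be replaced by one of cost $Cc+n^{1-\varepsilon}$ using a computably bounded number of EPR pairs. Free shared randomness makes no difference: by Carath\'eodory's theorem it needs to take at most $4^n+1$ values, and it can then be included in the shared state.

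The argument used in \cite{JNVWY} to refute the Connes Embedding Problem gives the following counterpart of the main theorem of \cite{MR}.

\begin{corollary}\label{cor:II1}
For each $k\ge29$, there is a partial Boolean function which is computed by a $k$-bit protocol with an ancilla of type II$_1$, while each finite dimensional one-way protocol computing it uses more than $2^{k-24}$ qubits.
\end{corollary}

\begin{proof}
A family of projection-valued measures is the same as a unitary representation of a free product of finite cyclic groups. By the GNS construction, a projection game has a perfect strategy in some $(M,\tau)$ if and only if this group has a normalized, positive definite, conjugation invariant function satisfying certain linear equations with algebraic coefficients. If there is none, then by compactness some finite subsystem of these conditions has no solution with values in the closed unit disc, and this can be detected by Tarski's theorem. The set of those $\mm$ for which $G_\mm$ has no perfect strategy in any $(M,\tau)$ is therefore recursively enumerable. It consists of non-halting machines, and so it cannot contain all of them.

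Take a non-halting machine $\mm$ outside this set, and apply Proposition~\ref{prop:protocol} and Theorem~\ref{thm:reduction}~(ii) to $f_{G_\mm}$. The ancilla so obtained admits a trace-preserving embedding into a II$_1$ factor.
\end{proof}

\begin{remark}
The gap between $k$ and $2^{k-24}$ is optimal up to a constant factor, by a standard argument, cf.\ Shi and Zhu, \cite{SZ}. Suppose that Alice sends a classical message $z$ of $k$ bits. Let $\psi$ be a purification of the shared state, let $\mathsf A^x_z$ be her measurement operators, and let $\Omega_{y,z}$ be Bob's observables. The bias of the output is the inner product of $\bigoplus_z\mathsf A^x_z\psi$ and $\bigoplus_z\Omega_{y,z}\psi$, whose norms are at most $1$ and $2^{k/2}$. After adding orthogonal components, the players thus have to find the sign of an inner product of unit vectors, of modulus at least $2^{-k/2}/3$. They can do so by comparing the sides on which these vectors lie for $O(2^k)$ shared random hyperplanes. Hence $O(2^k)$ bits always suffice, with no entanglement at all.
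\end{remark}

\begin{remark}\label{rem:open}
We do not know if Theorem~\ref{thm:main} holds for total functions, or for protocols with unrestricted interaction. The functions $f_G$ say nothing about the latter, since Bob can send $R$ and Alice can reply with $h_R(0)$. Also, $n$ is enormous compared with $k$, so our result does not exclude a simulation with computable entanglement whose cost is polynomial in both the original cost and $\log n$.
\end{remark}

\end{document}
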